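\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{steplemma}[theorem]{Step Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\cI}{\mathsf I}
\newcommand{\pr}{\multimap}
\newcommand{\Rhat}{\widehat R}
\newcommand{\Ghat}{\widehat G}

\begin{document}

\title{{\sc Generalized $E$-Algebras via Linear Combinators}
\footnotetext{Subject classification: primary 20K20, 20K30; secondary 03B40, 03E75.\\
Key words and phrases: $E$-rings, endomorphism rings, combinators, diamond principle}}
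\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $R$-algebra $A$ is a generalized $E(R)$-algebra if it is isomorphic to the endomorphism algebra of its own underlying $R$-module. Problem 45 of Fuchs asks for a description of these algebras for $R=\mathbb Z$, and Schultz asked whether they can be non-commutative. G\"obel and Shelah used $\lambda$-calculus and the diamond principle to construct non-commutative examples in which every small subset lies in a small monoid algebra.

We give a short, self-contained proof of their theorem in full. The $\lambda$-calculus is supplied by three explicit sets of natural numbers, so no reduction of terms is needed. All unwanted endomorphisms are removed by one Step Lemma, which has no case distinction. The proof applies to every cotorsion-free ground ring.
\end{abstract}

\section{Introduction to non-commutative generalized $\boldsymbol{E(R)}$-algebras}

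Fix a commutative ring $R$ with $1\ne0$ and an element $p\in R$, and put $\bS=\{p^n:n<\omega\}$. The following notions all refer to $\bS$, and we usually drop the prefix. An $R$-module $M$ is \emph{$\bS$-torsion-free} if $p$ acts injectively on it, \emph{$\bS$-reduced} if $\bigcap_np^nM=0$, and \emph{$\bS$-divisible} if $pM=M$. We will often use that a homomorphism from a divisible module to a reduced module is zero.

We assume throughout that $R$ is an \emph{$\bS$-ring}, that is, torsion-free and reduced. If $G$ is a free $R$-module, then its $p$-adic completion $\Ghat$ is a torsion-free, reduced $\Rhat$-module containing $G$. Moreover $G\cap p^n\Ghat=p^nG$, the quotient $\Ghat/G$ is divisible, and $R$-(bi)linear maps on $G$ extend by continuity to $\Rhat$-(bi)linear maps on $\Ghat$; see \cite[Chapter 1]{GT}.

\begin{definition}
A torsion-free, reduced module $M$ is \emph{$\bS$-cotorsion-free} if $\Hom_R(\Rhat,M)=0$. The ring $R$ is \emph{$\Sigma\bS$-incomplete} if every sequence of non-zero elements $m_n\in R$ admits coefficients $a_n\in\{0,1\}$ such that $\sum_np^na_nm_n\in\Rhat\setminus R$.
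\end{definition}

A $\Sigma\bS$-incomplete ring is cotorsion-free. Indeed, a homomorphism $\Rhat\to R$ has the form $\pi\mapsto\pi r$ by continuity, and if $r\ne0$, then the constant sequence $m_n=r$ yields a $\pi$ with $\pi r\notin R$. Projecting onto coordinates shows that free modules over a cotorsion-free ring are cotorsion-free.

Let $\kappa$ be a regular uncountable cardinal and $\kappa^o$ the set of ordinals below $\kappa$ of cofinality $\omega$. A set $E\subseteq\kappa^o$ is \emph{non-reflecting} if $E\cap\beta$ is non-stationary in $\beta$ for all $\beta<\kappa$ of uncountable cofinality. We use $\diamondsuit_\kappa E$ in its usual form for functions \cite[Chapter VI]{EM}: there are maps $\varphi_\delta:\delta\to\delta$ $(\delta\in E)$ such that for every $\varphi:\kappa\to\kappa$ the set $\{\delta\in E:\varphi{\upharpoonright}\delta=\varphi_\delta\}$ is stationary.

\begin{theorem}\label{main}
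Suppose that the $\bS$-ring $R$ is $\Sigma\bS$-incomplete or, more generally, $\bS$-cotorsion-free. Let $\kappa>|R|$ be regular and uncountable, and assume $\diamondsuit_\kappa E$ for a non-reflecting set $E\subseteq\kappa^o$. Then some $R$-algebra $A$ of cardinality $\kappa$ has the following properties.
\begin{enumerate}
\item $A$ is non-commutative, and $A\cong\End_RA$ as $R$-algebras.
\item $A$ is $\bS$-cotorsion-free.
\item Each subset of $A$ of cardinality $<\kappa$ lies in a subalgebra of cardinality $<\kappa$ which is a monoid algebra over $R$.
\end{enumerate}
\end{theorem}

For $\Sigma\bS$-incomplete rings this is the main theorem of G\"obel and Shelah \cite[Theorem 1.4]{GS}. The hypothesis on $R$ cannot be weakened further, since (ii) and (iii) make $R$ a submodule of a cotorsion-free module. We write maps on the left. For the other convention, replace $A$ by its opposite algebra.

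The problem goes back to Fuchs \cite[Problem 45]{Fu} and Schultz \cite{Sch}. Arbitrarily large commutative solutions, the $E$-rings, were found in \cite{DMV}. Non-commutative ones were claimed in \cite{GSS}, but \cite{GS} records the question as still open after that paper. Later G\"obel, Herden and Shelah \cite{GHS} obtained non-commutative examples over cotorsion-free rings in ZFC, by a long construction with decorated trees. The ZFC result is not treated here.

We keep the plan of \cite{GS}: build a chain of monoid algebras in which polynomial maps are represented by elements, and adjoin $p$-adic limits to destroy the other endomorphisms. The proof becomes simpler in two places.

First, \cite{GS} introduces symbols for $\lambda$-abstractions level by level and studies the resulting free models through reduced terms. We instead take as axioms all linear identities of one explicit structure on the power set of $\omega$. Uniqueness of abstraction and non-commutativity are then inherited from that structure.

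Second, \cite{GS} divides the unwanted endomorphisms into three kinds, according to their values on free generators, and proves a Step Lemma for each kind. We look only at the values on $p$-adic limits. There a surviving endomorphism is given by polynomials, and the single identity \eqref{key} shows that it is represented by an element.

Several ingredients are borrowed. The combinators $\cB,\cC,\cI$ and the induction in Lemma \ref{abstraction} are classical combinatory logic, due to Sch\"onfinkel and Curry; see \cite[Section 9F]{Hi}. Our structure on the power set of $\omega$ is the linear, relational analogue of the graph model of Plotkin and Scott \cite{Sc}. For models of linear $\lambda$-calculus in general see \cite{Ja,Ha,DF}. The persistence of linear identities under linearization is a standard principle; compare \cite{Ga}. Lemmas \ref{exchange} and \ref{limit} have counterparts in \cite[Section 4]{GS}, as does the idea of testing a polynomial on a sum of independent elements. Perturbing a limit by a term $\pi g$ is familiar from realization theorems such as \cite{DG,CG}, and the induction along $E$ is the standard one \cite{EM}. No result of \cite{GS} or \cite{GHS} is used in the proof.

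\section{Applicative modules via linear $\boldsymbol\lambda$-calculus}\label{secapp}

\subsection{Discussion}

An isomorphism $A\cong\End_RA$ lets us apply one element of $A$ to another. This application is bilinear but need not be associative. An expression containing a variable $y$ exactly once defines an endomorphism, and so it must equal $ay$ for a unique $a\in A$. We want free objects with the same property. Subsets of $\omega$ behave in this way, with unions in place of sums, and we will copy their identities.

\subsection{Three sets of numbers and their laws}

Fix a bijection $\omega\times\omega\to\omega$, written $(i,j)\mapsto(i\pr j)$. On the power set $D$ of $\omega$ define \emph{application} by
\[
ab=\{\,j:\ (i\pr j)\in a\text{ for some }i\in b\,\}.
\]
Brackets associate to the left, so $abc$ means $(ab)c$. Since $j\in a\{i\}$ exactly when $(i\pr j)\in a$, we have
\begin{equation}\label{ext}
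ac=bc\ \text{ for all }c\in D\quad\Longrightarrow\quad a=b.
\end{equation}
With $i,j,k$ ranging over $\omega$, put
\begin{align*}
\cI&=\{\,i\pr i\,\},\\
\cB&=\{\,(j\pr k)\pr((i\pr j)\pr(i\pr k))\,\},\\
\cC&=\{\,(i\pr(j\pr k))\pr(j\pr(i\pr k))\,\}.
\end{align*}
Then
\begin{align*}
\cB ab&=\{\,i\pr k:\ (j\pr k)\in a\text{ and }(i\pr j)\in b\text{ for some }j\,\},\\
\cC ab&=\{\,i\pr k:\ (i\pr(j\pr k))\in a\text{ for some }j\in b\,\}.
\end{align*}
Hence $D$ satisfies
\begin{equation}\label{bci}
\cI x=x,\qquad \cB xyz=x(yz),\qquad \cC xyz=xzy.
\end{equation}
By \eqref{ext} and \eqref{bci}, the operation $x\circ y:=\cB xy$ on $D$ satisfies
\begin{equation}\label{monoid}
(x\circ y)\circ z=x\circ(y\circ z),\qquad \cI\circ x=x=x\circ\cI.
\end{equation}
It is not commutative: for $a=\{1\pr2\}$ and $b=\{0\pr1\}$ we have $a\circ b=\{0\pr2\}$ and $b\circ a=\emptyset$.

\begin{definition}
A \emph{word} is an expression built by application from variables and the symbols $\cB,\cC,\cI$. A \emph{law} is an equation between two words which holds identically in $D$ and in which each variable that appears does so exactly once on each side.

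An \emph{applicative module} is an $R$-module with an $R$-bilinear application and elements $\cB,\cC,\cI$, in which all laws hold. \emph{Morphisms} are the $R$-linear maps preserving application and the three constants. The word \emph{endomorphism} will always refer to the $R$-module structure alone.
\end{definition}

The equations \eqref{bci} and \eqref{monoid} are laws. So every applicative module $G$ is an associative $R$-algebra with product $\circ$ and unit $\cI$, and
\begin{equation}\label{ell}
\ell:G\to\End_RG,\qquad \ell(a)(g)=ag,
\end{equation}
is a homomorphism of $R$-algebras. An endomorphism in the image of $\ell$ is called \emph{represented} in $G$. Our aim is to make $\ell$ bijective.

\subsection{From words to modules}

Let $u,v$ be words with variables in a set $X$. A \emph{matching} is a bijection from the occurrences of variables in $u$ to those in $v$ which only pairs occurrences of the same variable. Write $u\sim v$ if, for some matching, the equation $u=v$ becomes a law when each matched pair is renamed by a new variable of its own.

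Identity matchings, inverses and composites show that $\sim$ is an equivalence relation. Unions of matchings show that it is compatible with application. Let $M(X)$ be the set of equivalence classes, which we call \emph{monomials}. The number of occurrences of a variable is constant on each class, so a monomial has a \emph{degree} in every variable. Also $M(Y)\subseteq M(X)$ for $Y\subseteq X$. Let $F(X)$ be the free $R$-module on $M(X)$, with application extended bilinearly.

\begin{proposition}\label{free}
$F(X)$ is an applicative module, and every map from $X$ to an applicative module $H$ extends uniquely to a morphism $F(X)\to H$. As an algebra, $F(X)$ is the monoid algebra of $(M(X),\circ)$. It is non-commutative if $|X|\ge2$.
\end{proposition}

\begin{proof}
Substitute words for the variables of a law, and match the two copies of each substituted word occurrence by occurrence. After renaming we still have an instance of the original law, which is true in $D$. Thus all laws hold in $M(X)$. Both sides of a law are $R$-multilinear in its variables, so the laws hold in $F(X)$ too.

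If $u\sim v$, then $u=v$ is an instance of a law, so $u$ and $v$ have the same value in $H$. Evaluation is therefore defined on $M(X)$, and its linear extension is the required morphism. It is unique because $X$ generates $F(X)$.

By \eqref{monoid}, $(M(X),\circ)$ is a monoid, and $\circ$ is bilinear on $F(X)$. For distinct $x,y\in X$ the relation $x\circ y\sim y\circ x$ would make $\circ$ commutative on $D$, which it is not.
\end{proof}

\begin{lemma}\label{abstraction}
If $y\notin X$, then $m\mapsto my$ is a bijection from $M(X)$ onto the set of monomials in $M(X\cup\{y\})$ of degree $1$ in $y$.
\end{lemma}

\begin{proof}
For surjectivity use induction on a word containing $y$ once. We have $y\sim\cI y$. If $u\sim my$ and $y$ does not occur in $v$, then \eqref{bci} gives $vu\sim(\cB vm)y$ and $uv\sim(\cC mv)y$.

For injectivity let $uy\sim vy$, where $u,v$ are words over $X$. The matching has to pair the two occurrences of $y$. So the resulting law reads $u'z=v'z$, with a variable $z$ not occurring in $u'$ or $v'$. By \eqref{ext}, $u'=v'$ is a law, and hence $u\sim v$.
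\end{proof}

\section{Tools for the construction}\label{sectools}

\subsection{Free extensions}

A family $X$ in an applicative module $G$ is \emph{independent} if the induced morphism $F(X)\to G$ is injective, and a \emph{basis} if it is bijective. From now on `basis' and `generate' have this applicative meaning. We say \emph{$R$-free} for freeness as a module.

\begin{lemma}\label{exchange}
Let the disjoint union $Y\cup Z$ be a basis of $G$.
\begin{enumerate}
\item If $h_z\in F(Y)$ for $z\in Z$, then $Y\cup\{z+h_z:z\in Z\}$ is a basis of $G$.
\item If $Y'$ is a basis of $F(Y)$, then $Y'\cup Z$ is a basis of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphisms which fix $Y$ and send $z$ to $z+h_z$ and to $z-h_z$, respectively, are mutually inverse.

(ii) A morphism on $G$ amounts to a morphism on $F(Y)$ together with a map on $Z$, hence to a map on $Y'\cup Z$. This is the universal property of $F(Y'\cup Z)$.
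\end{proof}

Call $G'$ \emph{free over} $G$ if $G$ is generated by a subset of a basis of $G'$. Then $G'/G$ is $R$-free, and by (ii) every basis of $G$ extends to a basis of $G'$. It follows that the relation is transitive. Likewise, if each successor term of a continuous well-ordered chain is free over its predecessor, then the union is free over every term: extend a basis step by step and take unions at limits.

\subsection{Adjoining a limit}\label{seclimit}

For the rest of this section and in Section \ref{secstep}, let $X=\bigcup_{n<\omega}X_n$ be an increasing union with $|X_{n+1}\setminus X_n|\ge2$ for all $n$. Put $G=F(X)$ and $G_n=F(X_n)$. By continuity $\Ghat$ is an applicative module.

\begin{lemma}\label{modp}
Let $Z$ be a basis of $G$, and let $z'\in z+p\Ghat$ for each $z\in Z$. Then the family $(z')_{z\in Z}$ is independent in $\Ghat$.
\end{lemma}

\begin{proof}
The morphism $\theta:G\to\Ghat$ with $\theta(z)=z'$ satisfies $\theta(g)\equiv g \pmod{p\Ghat}$ for all $g\in G$. A non-zero element of $G$ has the form $p^kg$ with $g\in G\setminus pG$. Then $g\notin p\Ghat$, so $\theta(g)\ne0$ and $\theta(p^kg)\ne0$.
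\end{proof}

Put $Q=R[1/p]$, and regard a torsion-free module $H$ as a submodule of $QH=Q\otimes_RH$. Note that $\Ghat\cap QG=G$. Monomials do not depend on the ground ring, so Section \ref{secapp} also applies over $Q$, with $QF(X)$ in place of $F(X)$.

Let $s,t$ be new variables. A \emph{polynomial} $f(t)$ is an element of $QF(X\cup\{t\})$, and a polynomial $P(s,t)$ is an element of $QF(X\cup\{s,t\})$. By Proposition \ref{free} we may substitute other polynomials, or elements of $Q\Ghat$, for $s$ and $t$. Write $f_d$ for the part of $f(t)$ of degree $d$ in $t$. Then $f(rt)=\sum_dr^df_d$ for $r\in R$. Moreover $f_0\in QG$, and Lemma \ref{abstraction} gives $f_1=at$ for some $a\in QG$.

\begin{definition}
An element $u\in\Ghat$ is \emph{generic} if
\[
u=\sum_{n<\omega}p^n(x_n+h_n),
\]
where the variables $x_n\in X\setminus X_n$ are distinct, $h_n\in G$, and no $x_k$ occurs in any $h_n$.
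\end{definition}

\begin{lemma}\label{limit}
For each generic $u$ there is an applicative submodule $G[u]$ of $\Ghat$, containing $G$ and $u$, such that
\begin{enumerate}
\item $G[u]$ is free over every $G_N$, and $|G[u]|=|G|$;
\item $G[u]/G$ is divisible;
\item every element of $G[u]$ equals $f(u)$ for some polynomial $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_n=\sum_{k\ge n}p^{k-n}(x_k+h_k)$, so that $u_0=u$ and
\begin{equation}\label{tail}
u_n=x_n+h_n+pu_{n+1}.
\end{equation}
Let $G[u]$ be generated by $G$ and all the $u_n$. It has the same cardinality as $G$. For $N<\omega$ consider
\[
Z_N=\bigl(X\setminus\{x_n:n\ge N\}\bigr)\cup\{u_n:n\ge N\}.
\]
By \eqref{tail}, $Z_N$ generates first the $x_n$ with $n\ge N$, and then the $u_n$ with $n<N$. So it generates $G[u]$. Replacing each $u_n$ in $Z_N$ by $x_n+h_n$ gives a basis of $G$, by Lemma \ref{exchange}(i). Hence $Z_N$ is independent by Lemma \ref{modp}. Since $X_N\subseteq Z_N$, this proves (i).

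The applicative submodule $G+pG[u]$ contains every $u_n$ by \eqref{tail}, which proves (ii). Finally $u_n\in QG+Qu$ for all $n$, and (iii) follows.
\end{proof}

\begin{lemma}\label{transc}
Let $x_0,y_0,x_1,y_1,\dots$ be distinct elements of $X$, let $g\in G$ and $\pi\in\Rhat$, and put
\[
v=\sum_np^nx_n+\pi g,\qquad w=\sum_np^ny_n.
\]
If a polynomial $P(s,t)$ satisfies $P(v,w)=0$, then $P=0$.
\end{lemma}

\begin{proof}
Write $\pi=\sum_np^nr_n$ with $r_n\in R$. Choose $N$ so large that $Y=X\setminus\{x_n,y_n:n\ge N\}$ contains all members of $X$ occurring in $g$ or $P$. Splitting the series at $N$ gives $v=b+p^Nv'$ and $w=c+p^Nw'$, where $b,c\in F(Y)$ and
\[
v'\equiv x_N+r_Ng,\qquad w'\equiv y_N\pmod{p\Ghat}.
\]
By Lemmas \ref{exchange}(i) and \ref{modp}, the family $Y\cup\{v',w'\}$ is independent. Clearing denominators shows that it stays independent over $Q$. Therefore $P(b+p^Ns,\,c+p^Nt)$ is the zero polynomial. Now substitute $p^{-N}(s-b)$ for $s$ and $p^{-N}(t-c)$ for $t$.
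\end{proof}

\section{The Step Lemma}\label{secstep}

From here on $R$ is cotorsion-free.

\begin{steplemma}\label{step}
If $\varphi\in\End_RG$ is not represented in $G$, then there is a generic $u$ such that $\varphi$ does not extend to an endomorphism of $G[u]$.
\end{steplemma}

\begin{proof}
Assume that $\varphi$ extends to $G[u]$ for every generic $u$. We show that $\varphi$ is represented. Denote the continuous extension of $\varphi$ to $\Ghat$ by $\varphi$ as well. Any extension to $G[u]$ agrees with it, because $G[u]/G$ is divisible and $\Ghat$ is reduced. So by Lemma \ref{limit}(iii), for every generic $u$ the value $\varphi(u)$ is a polynomial in $u$.

Choose distinct $x_n,y_n\in X_{n+1}\setminus X_n$ for each $n$. The element $w=\sum_np^ny_n$ is generic. Fix a polynomial $e$ with $\varphi(w)=e(w)$, and write $e_1=at$ with $a\in QG$. We will prove that $a$ represents $\varphi$.

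Let $g\in G$, say $g\in G_m$. For $\pi=\sum_np^nr_n\in\Rhat$, where $r_n\in R$, put
\[
v=v_\pi=\sum_np^nx_{m+n}+\pi g.
\]
For each $r\in R$ the element $v-rw=\sum_np^n(x_{m+n}+r_ng-ry_n)$ is generic. In particular, so is $v$. Choose polynomials $f$ and $q^{(r)}$ with $\varphi(v)=f(v)$ and $\varphi(v-rw)=q^{(r)}(v-rw)$. Since $\varphi$ is linear, Lemma \ref{transc} gives the polynomial identity
\begin{equation}\label{key}
f(s)-r\,e(t)=q^{(r)}(s-rt).
\end{equation}
Substituting $s=rt$ makes the right side independent of $t$. Thus
\[
r^df_d=r\,e_d\qquad(d\ge1,\ r\in R).
\]
Taking $r=1$ gives $f_d=e_d$, and taking $r=p$ then gives $(1-p^{d-1})f_d=0$. For $d\ge2$ the element $1-p^{d-1}$ is not a zero-divisor in $R$, since its annihilator lies in $\bigcap_np^nR=0$. Hence it is not a zero-divisor in $Q$, and $f_d=0$. We conclude that $f(t)=f_0+at$, and so
\[
\varphi(v_\pi)-av_\pi\in QG\qquad\text{for all }\pi\in\Rhat.
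\]
Subtracting the instance $\pi=0$ yields $\pi(\varphi(g)-ag)\in QG$. Choose $k$ with $b:=p^k(\varphi(g)-ag)\in G$. Then $\pi b\in\Ghat\cap QG=G$ for all $\pi$, so $\pi\mapsto\pi b$ is a homomorphism $\Rhat\to G$. As $G$ is cotorsion-free, $b=0$. Therefore $\varphi(g)=ag$ for all $g\in G$.

It remains to see that $a\in G$. Take $y\in X$ not occurring in $a$. By Lemma \ref{abstraction}, $a$ has the same coefficients as $ay=\varphi(y)\in G$, and these lie in $R$.
\end{proof}

\section{Constructing the algebra}

Let $\kappa$, $E$ and $(\varphi_\delta)_{\delta\in E}$ be as in the introduction, with $\kappa>|R|$.

\medskip
\noindent{\sl Construction of the chain.}
We define a continuous increasing chain of applicative modules $A_\beta$ $(\beta<\kappa)$. The underlying set of each $A_\beta$ is taken to be an ordinal below $\kappa$, which is possible as long as $|A_\beta|<\kappa$. The induction hypothesis is
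\begin{equation}\label{ind}
|A_\beta|<\kappa,\text{ and $A_\beta$ is free over $A_\alpha$ for all $\alpha\le\beta$ with $\alpha\notin E$.}
\end{equation}
Let $A_0$ have a basis of two elements. Since $0\notin E$, condition \eqref{ind} implies that every $A_\beta$ has a basis.

At a limit $\beta$ take the union, which has cardinality $<\kappa$ by regularity. Some closed unbounded subset of $\beta$ misses $E$. For uncountable cofinality this is non-reflection, and otherwise we can use an $\omega$-sequence of successor ordinals. Along this subset each term of the chain is free over the preceding one. So $A_\beta$ is free over all these terms, and \eqref{ind} follows by transitivity.

To pass from $\delta$ to $\delta+1$, call $\delta$ \emph{active} if $\delta\in E$, the underlying set of $A_\delta$ is $\delta$, and $\varphi_\delta$ is an endomorphism of $A_\delta$ not represented in $A_\delta$. If $\delta$ is not active, obtain $A_{\delta+1}$ by adding two new variables to a basis of $A_\delta$. This preserves \eqref{ind}.

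If $\delta$ is active, choose successor ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\delta$. Neither $\alpha_n$ nor $\alpha_n+1$ lies in $E$. So by \eqref{ind} we can choose increasing bases $X_n$ of the $A_{\alpha_n}$ with $|X_{n+1}\setminus X_n|\ge2$. We are then in the situation of Section \ref{seclimit}, with $G_n=A_{\alpha_n}$ and $G=A_\delta$. Let $A_{\delta+1}=G[u]$, where $u$ is given by Step Lemma \ref{step} for $\varphi_\delta$. Lemma \ref{limit}(i) and transitivity give \eqref{ind}. Moreover,
\begin{equation}\label{kill}
A_{\delta+1}/A_\delta\text{ is divisible, and $\varphi_\delta$ has no extension in }\End_RA_{\delta+1}.
\end{equation}

Put $A=\bigcup_{\beta<\kappa}A_\beta$. Its underlying set is $\kappa$, and that of $A_\delta$ is $\delta$ for a closed unbounded set of $\delta$. Every countable subset of $A$ lies in some $A_\beta$. The modules $A_\beta$ are $R$-free, and so are the quotients $A_\beta/A_\alpha$ for $\alpha\le\beta$ with $\alpha\notin E$. Hence
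\begin{equation}\label{red}
A\text{ and all }A/A_\alpha\ (\alpha\notin E)\text{ are torsion-free and reduced.}
\end{equation}

\begin{mlemma}\label{mainlemma}
The homomorphism $\ell:A\to\End_RA$ of \eqref{ell} is bijective.
\end{mlemma}

\begin{proof}
Let $0\ne a\in A$, say $a\in A_\alpha$ with $\alpha\notin E$. If $y$ is one of the new variables of $A_{\alpha+1}$, then $ay\ne0$ by Lemma \ref{abstraction}. So $\ell$ is injective.

Suppose that $\varphi\in\End_RA$ is not represented. For each $a\in A$ pick $g_a\in A$ with $\varphi(g_a)\ne ag_a$. Consider the $\delta<\kappa$ such that $A_\delta$ has underlying set $\delta$ and is closed under both $\varphi$ and $a\mapsto g_a$. They form a closed unbounded set, so one of them satisfies $\delta\in E$ and $\varphi{\upharpoonright}\delta=\varphi_\delta$. This $\delta$ is active. By \eqref{kill} and \eqref{red}, the map
\[
A_{\delta+1}/A_\delta\longrightarrow A/A_{\delta+1}
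\]
induced by $\varphi$ goes from a divisible module to a reduced one, so it is zero. Thus $\varphi$ restricts to an endomorphism of $A_{\delta+1}$ extending $\varphi_\delta$, contrary to \eqref{kill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $R$-algebra $(A,\circ)$ has cardinality $\kappa$, and it is isomorphic to $\End_RA$ by Main Lemma \ref{mainlemma}. Its subalgebra $A_0$ is non-commutative by Proposition \ref{free}. This proves (i).

For (ii), recall that $A$ is torsion-free and reduced, and let $h:\Rhat\to A$ be a homomorphism. Choose $\alpha\notin E$ with $h(1)\in A_\alpha$. The induced map $\Rhat/R\to A/A_\alpha$ is zero by \eqref{red}. So $h$ takes its values in the $R$-free module $A_\alpha$, and hence $h=0$.

Finally, as $\kappa$ is regular, a subset of $A$ of cardinality $<\kappa$ lies in some $A_\beta$. By \eqref{ind} and Proposition \ref{free}, this is a monoid algebra of cardinality $<\kappa$, which proves (iii).
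\end{proof}

\end{document}
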